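\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathfrak}\newcommand{\ep}{\varepsilon}\newcommand{\cJ}{\mathcal J}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Sk}{Skew}\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\spr}{sp}\DeclareMathOperator{\scal}{scal}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
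\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}

\title{Collapsed limits of the homogeneous pluriclosed flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, the geometries onto which the pluriclosed flow collapses compact Hermitian manifolds covered by solvable Lie groups. The Gromov--Hausdorff limits of $g(t)/t$ are locally symmetric orbifolds. An irreducible symmetric space of non-compact type appears as a factor precisely when it is Hermitian, $\mathrm{SL}_n(\C)/\mathrm{SU}(n)$, or real hyperbolic $7$-space. The last case comes from triality. The proof rests on showing that the real parts of the roots of any pluriclosed solvable Lie algebra lie in a root system of type $BC$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In dimension three, the long-time behavior of the Ricci flow singles out a short list of model geometries. The \emph{pluriclosed flow} of Streets and Tian \cite{ST10},
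\[
\partial_t\omega=-(\rho^B)^{1,1},
\]
is meant to play a similar role in complex geometry. Here $\omega=g(J\cdot,\cdot)$ is a Hermitian metric with $\partial\bar\partial\omega=0$, called \emph{pluriclosed} or \emph{SKT}, and $\rho^B$ is its Bismut--Ricci form. A basic question is which spaces can arise as limits of $g(t)/t$.

Boling \cite{Bol} answered this for locally homogeneous surfaces. Inoue surfaces, for instance, collapse to circles. In higher dimensions, Fusi and Vezzoni \cite{FV} showed that invariant solutions on Oeljeklaus--Toma manifolds collapse to tori. Arroyo and Lafuente \cite{AL} asked which left-invariant metrics on solvable Lie groups are pluriclosed and how they evolve, and they studied the nilpotent and almost-abelian cases. Fusi, Lafuente and Stanfield later proved that invariant solutions on solvable groups are immortal \cite{FLS1}.\footnote{This rules out the finite-time examples reported in the first version of \cite{AL}. No result of \cite{AL} is used in our proofs.} When the Killing form is positive semi-definite, they also obtained subconvergence to expanding solitons on the universal cover \cite{FLS2}. These theorems do not say which geometries occur on compact quotients.

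We call a compact Hermitian manifold a \emph{compact SKT solvmanifold} if its universal cover is a solvable Lie group with a left-invariant SKT structure. The deck transformations need not be translations. The class therefore contains the standard Inoue surfaces, SKT nilmanifolds, and all compact quotients of bounded symmetric domains.

\begin{main}\label{A}
Let $g(t)$ be the pluriclosed flow starting at a compact SKT solvmanifold $X$. There is a symmetric space $Y=\R^k\times\Sigma$, with $\Sigma$ of non-compact type, and a proper cocompact action of $\pi_1(X)$ on $Y$, with the following property. Every sequence $t_j\to\infty$ has a subsequence along which $(X,g(t_j)/t_j)$ converges, in the Gromov--Hausdorff sense, to $\pi_1(X)\backslash Y$ with a locally symmetric metric.
\end{main}

Either factor may be a point. Only the flat metric on $\R^k$ and the scales of the factors of $\Sigma$ could depend on the subsequence. We do not address whether they do.

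In the examples above $\Sigma$ is Hermitian, and K\"ahler geometry suggests that it always should be. For instance, no compact K\"ahler manifold fibers over a closed real hyperbolic manifold of dimension at least three \cite{CT}. Our main result gives the complete list of exceptions.

\begin{main}\label{B}
An irreducible symmetric space of non-compact type is a factor of $\Sigma$ for some compact SKT solvmanifold if and only if it is one of the following:
\begin{itemize}
\item[(i)] a Hermitian symmetric space;
\item[(ii)] $\mathrm{SL}_n(\C)/\mathrm{SU}(n)$, with $n\geq2$;
\item[(iii)] the real hyperbolic space $\R H^7$.
\end{itemize}
\end{main}

\begin{maincor}
The space $\R H^m$, $m\geq 2$, occurs as a factor if and only if $m\in\{2,3,7\}$.
\end{maincor}

The manifolds realizing (ii) and (iii) have complex dimensions $2n^2$ and $16$. They are matrix and octonionic versions of the Inoue surfaces of type $S^0$ \cite{Ino}.

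Both theorems depend on the following result, which needs neither a lattice nor unimodularity. Given independent linear forms $\ep_1,\dots,\ep_r$, write
\[
BC_r=\{0,\ \pm\ep_i,\ \pm2\ep_i,\ \pm\ep_i\pm\ep_j\}.
\]

\begin{main}\label{D}
A simply-connected solvable Lie group $S$ with a left-invariant SKT structure admits an equivariant holomorphic submersion onto a homogeneous bounded domain. The fibers are nilpotent groups of step at most two with left-invariant complex structures. If the domain has rank $r$, there are independent real characters $\ep_1,\dots,\ep_r$ of $\Lie S$ such that the real part of every root of $\Lie S$ lies in $BC_r$, and each $2\ep_i$ occurs exactly once.
\end{main}

For almost-abelian groups $r\leq1$, and the real parts $a$, $0$, $-a/2$ found in \cite[Theorem B]{AL} are $2\ep_1$, $0$, $-\ep_1$.

Let us describe the proofs. A trace of the SKT equation shows that one vector, the Lee vector, controls the whole bracket up to rotations. We prescribe this vector by maximizing a concave function on an Aeppli class, and then let the class degenerate. This produces a nilpotent complex ideal. Maximizing volume in an Aeppli class is an idea from \cite{DP}, used on homogeneous spaces in \cite{Kwo,CC}. The center $\f z$ of the ideal gives a variation of Hodge structure of weight two on $\f z\oplus\f z^*$, in the spirit of the Courant algebroid description of SKT metrics \cite{GJS}. An $\f{sl}_2$ argument then yields Theorem \ref{D}, and Theorem \ref{A} follows from ODE estimates.

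For Theorem \ref{B}, each non-Hermitian factor forces a Jordan algebra to appear in the nilradical of the isometry group. That Jordan algebra is expanded by the group. Since a lattice is preserved, one of its Galois conjugates must be contracted. The root structure allows this only in cases (ii) and (iii). Arithmetic torus bundles with semisimple monodromy also appear, in a Riemannian setting, in work of Flamencourt and Zeghib \cite{FZ}.

Section \ref{prelim} contains the Lee vector estimate and background material. Theorem \ref{D} is proved in Section \ref{solv}. Section \ref{compact} proves Theorem \ref{A} and the necessity part of Theorem \ref{B}, and Section \ref{examples} constructs the examples. The $\f{sl}_2$ lemma is in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

\subsection{SKT metrics on Lie groups}

Let $(\f s,J,g)$ be a Hermitian Lie algebra with real orthonormal basis $\{e_a\}$. Its torsion form is \cite[(3.2)]{EFV}
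\begin{equation}\label{H}
H(x,y,z)=-g([Jx,Jy],z)-g([Jy,Jz],x)-g([Jz,Jx],y).
\end{equation}
The metric is SKT if and only if $dH=0$, where
\begin{equation}\label{dH}
\begin{split}
dH(v,x,y,z)={}&-H([v,x],y,z)+H([v,y],x,z)-H([v,z],x,y)\\
&-H([x,y],v,z)+H([x,z],v,y)-H([y,z],v,x).
\end{split}
\end{equation}
We write $P=P'+P''$ for the splitting of an endomorphism into complex linear and antilinear parts. If $P_x$ is induced by $\ad x$ on a quotient of two $J$-invariant ideals, integrability of $J$ gives
\begin{equation}\label{int}
P''_{Jx}=JP''_x.
\end{equation}
The \emph{Lee vector} is $w=w_g=\frac12\sum_a[e_a,Je_a]$. By \eqref{H},
\begin{equation}\label{lee}
\textstyle\sum_aH(x,e_a,Je_a)=-2g(w,x)-2\tr\ad Jx.
\end{equation}

\begin{lemma}\label{identity}
Put $Q=\sum_{a,b}|[e_a,e_b]|^2+2\sum_a\tr(\ad e_a)^2$. If $g$ is SKT, then
\[
Q=2|w|^2+2\tr\ad Jw+4\tr(J\ad w).
\]
\end{lemma}

\begin{proof}
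Summing $dH(e_a,Je_a,e_b,Je_b)=0$ over $a,b$ gives
\[
\textstyle\sum_{a,b}H([e_a,e_b],Je_a,Je_b)=\sum_bH(w,e_b,Je_b).
\]
By \eqref{H}, the left side is $-\sum|[e_a,e_b]|^2+2\sum\tr(J\ad e_a)^2$. For any $P$ we have $\tr(JP)^2=2\tr(P'')^2-\tr P^2$. For $P_x=\ad x$, \eqref{int} gives $\tr(J\ad[x,Jx])=2\tr(P''_x)^2$. So the left side equals $-Q+4\tr(J\ad w)$. Now apply \eqref{lee}.
\end{proof}

The \emph{weights} of a representation of a solvable Lie algebra are the diagonal entries of a triangular form over $\C$, counted with multiplicity. Their real parts are the \emph{real weights}. The \emph{roots} are the weights of the adjoint representation, and their common kernel is the nilradical $\nil\f s$. Let $\spr(x)$ be the spectral radius of $\ad x$.

\begin{proposition}\label{estimate}
If $\f s$ is solvable and $g$ is SKT, then for all roots $\lambda$ and all $x,y\in\f s$,
\begin{align}
|\Re\lambda(x)|&\leq C\,|w|\,|x|,\label{est1}\\
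|[x,y]|&\leq C\big(\spr(x)|y|+\spr(y)|x|+|w|\,|x|\,|y|\big),\label{est2}
\end{align}
where $C$ depends only on $\dim\f s$.
\end{proposition}

\begin{proof}
Take orthonormal bases $\{u_i\}$ of $\nil\f s$ and $\{v_j\}$ of its orthogonal complement. Then
\begin{equation}\label{Q}
\textstyle Q=\sum|[u_i,u_{i'}]|^2+\sum|[v_j,v_{j'}]|^2+4\sum\|\Sym(\ad v_j|_{\nil\f s})\|^2.
\end{equation}
Hence $|\Re\lambda(x)|\leq\sqrt Q\,|x|$. For $x\in\nil\f s$, the map $\ad(x+iJx)$ preserves $\f s^{0,1}$ and has eigenvalues $i\lambda(Jx)$. Since $J=-i$ on $\f s^{0,1}$ and $J=i$ on the quotient,
\begin{equation}\label{koszul}
\textstyle|\tr(J\ad x)|+|\tr\ad Jx|\leq2\sum_\lambda|\Re\lambda(Jx)|,\qquad x\in\nil\f s.
\end{equation}
As $w\in\nil\f s$, Lemma \ref{identity} gives $Q\leq2|w|^2+C\sqrt Q\,|w|$. So $Q\leq C|w|^2$, which proves \eqref{est1}. For \eqref{est2}, use \eqref{Q} and the identity $\|P\|^2=2\|\Sym P\|^2-\tr P^2$ for $P=\ad v|_{\nil\f s}$, $v\perp\nil\f s$.
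\end{proof}

\subsection{Homogeneous bounded domains}\label{domains}

The following facts can be found in \cite{Kan,PS}. Let $D$ be a homogeneous bounded domain. Then $\Aut(D)^0$ is the identity component of a real linear algebraic group, and its isotropy groups are its maximal compact subgroups. The Zariski closure of a connected solvable transitive subgroup therefore has identity component $T_0\ltimes S_0$. Here $T_0$ is a torus fixing the base point, and $S_0$ is split solvable and simply transitive.

The algebra $\f s_0=\f a\oplus[\f s_0,\f s_0]$ is a normal $j$-algebra. For a suitable basis $\ep_1,\dots,\ep_r$ of $\f a^*$, the weights of $\f a$ on $[\f s_0,\f s_0]$ form a set
\[
\Delta_D\subset\{\ep_i,\ 2\ep_i,\ \ep_i\pm\ep_j\ (i<j)\}.
\]
Each $2\ep_i$ occurs once. Its weight space is spanned by a vector $n_i$ with $Jn_i\in\f a$ and $[Jn_i,n_j]=\delta_{ij}n_j$. For $i<j$, $J$ maps the weight space of $\ep_i-\ep_j$ onto that of $\ep_i+\ep_j$. The torus $T_0$ commutes with $J$ and fixes $\f a$ and the $n_i$. The original transitive group has commutator algebra $[\f s_0,\f s_0]$. We regard the $\ep_i$ as characters of $\f t_0\ltimes\f s_0$ vanishing on $\f t_0$.

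\section{SKT solvmanifolds}\label{solv}

Let $M=S$ be a simply-connected solvable Lie group with a left-invariant complex structure admitting a left-invariant SKT metric. Let $T$ be a compact torus of automorphisms of $(\f s,J)$, and put $B=T\ltimes S$. By averaging, we take the metric to be $T$-invariant throughout this section.

For a real character $\mu\neq0$ of $\f b$, let $m_\mu$ be the formal sum of $e^{i\Im\lambda}$ over the roots $\lambda$ of $\f b$ with $\Re\lambda=\mu$. We prove the following refinement of Theorem \ref{D}.

\begin{theorem}\label{structure}
There is a $B$-equivariant holomorphic submersion $M\to D$ onto a homogeneous bounded domain, with fibers as in Theorem \ref{D}, such that:
\begin{itemize}
\item[(i)] every biholomorphism of $M$ descends to $D$;
\item[(ii)] the real parts of the roots of $\f b$ lie in $BC_r$, and $\ep_i+\ep_j$ $(i\leq j)$ has the same multiplicity in $\f b$ as in $\f s_0$;
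\item[(iii)] $m_{\ep_i+\ep_j}+m_{-\ep_i-\ep_j}=m_{\ep_i-\ep_j}+m_{\ep_j-\ep_i}$ for $i\neq j$.
\end{itemize}
\end{theorem}

\subsection{Removing rotations}

Call $(\f s,T)$ \emph{reduced} if every $T$- and $J$-invariant subalgebra on which all roots of $\f s$ are imaginary lies in $\nil\f s$. The next lemma is a modification argument, of the kind used for K\"ahler algebras in \cite{Dor}.

\begin{lemma}\label{reduce}
One can enlarge $B$ without changing $[\f b,\f b]$, and replace $S$ by another simply transitive normal subgroup, so that $(\f s,T)$ becomes reduced.
\end{lemma}

\begin{proof}
Suppose a subalgebra $\f f$ violates the condition. Let $\mathbf A\subset\Aut(\f s_\C)$ be the Zariski closure of the group generated by $T$ and $\exp\ad\f f$. It is connected and solvable. Since the eigenvalues of these generators have modulus one, $\mathbf A(\R)=T'\ltimes\mathbf U(\R)$, with $T'$ a compact torus and $\mathbf U$ the unipotent radical.

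The stabilizer $\mathbf P\subset\mathbf A$ of $\f s^{0,1}$ contains $T$ and $\exp\ad\f f^{0,1}$. If a character of $\mathbf A$ is trivial on $\mathbf P$, its differential is imaginary on $\ad\f f$ and zero on $\ad\f f^{0,1}$. Such a character is trivial. Thus $\mathbf P$ contains a maximal torus of $\mathbf A$.

The Lie algebra of a maximal torus and the ideal $\ad\f f_\C$ span $\Lie\mathbf A$, and $\f f_\C=\f f+\f f^{0,1}$. So the $\mathbf A(\R)$-orbit of the base point is open in the connected affine variety $\mathbf A/\mathbf P$. It is also closed, because $T'$ is compact and unipotent orbits in affine varieties are closed. Hence $\mathbf A(\R)$ is transitive. As $T'$ has a fixed point in $\mathbf A/\mathbf P$, we may conjugate it so that $T\subset T'\subset\mathbf P$. Then $T'$ preserves $J$.

Choose a linear map $\varphi:\f s\to\f t'$ that vanishes on $\nil\f s$ and satisfies $\ad x-\varphi(x)\in\Lie\mathbf U$ for $x\in\f f$. Then $\f s'=\{x-\varphi(x):x\in\f s\}$ is an ideal of $\f t'\ltimes\f s$ complementary to $\f t'$. Its group acts simply transitively on the simply-connected manifold $M$, and preserves the $T'$-average of the metric. Its nilradical contains $\nil\f s$ and the elements $x-\varphi(x)$, $x\in\f f$, so it is larger than $\nil\f s$. The commutator algebra is unchanged, since $\mathbf A$ acts trivially on $\f s_\C/[\f b,\f b]_\C$. The process stops after finitely many steps.
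\end{proof}

The nonzero roots of the original algebra $\f b$ are restrictions of those of the enlarged one, with the same multiplicities. So for the rest of this section we assume that $(\f s,T)$ is reduced.

\subsection{A nilpotent complex ideal}

For $\alpha\in\f s^*$, define a Hermitian form by $\eta_\alpha(x,x)=\alpha([x,Jx])$. Its fundamental form is $-(d\alpha)^{1,1}$, so it is pluriclosed. Let $\mathcal A$ be the space of all $\eta_\alpha$, and let $\f k(\f s)$ be the common kernel of its positive semi-definite elements. By taking a sum, $\f k(\f s)$ is the kernel of a single such element $\eta_0$.

\begin{lemma}\label{lift}
Let $\f s$ be any SKT Lie algebra of dimension $d$, and let $\eta\geq0$ be a pluriclosed Hermitian form with kernel $\f k(\f s)$. Let $\tau$ be any Hermitian metric whose quotient metric on $\f s/\f k(\f s)$ is $\eta$. Then there are SKT metrics $\gamma_j$, all with Lee vector $w_\tau$, that converge to a form $\gamma$ with $\eta/2d\leq\gamma\leq2d\,\eta$.
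\end{lemma}

\begin{proof}
Fix an SKT metric $g$. For $s>0$, the function $\log\det\gamma-\tr_\tau\gamma$ attains its maximum on the positive definite part of $sg+\eta+\mathcal A$, at an SKT metric $\gamma_s$. The critical point equation is $\tr_{\gamma_s}\delta=\tr_\tau\delta$ for all $\delta\in\mathcal A$. Since $\tr_\gamma\eta_\alpha=2\alpha(w_\gamma)$, this says $w_{\gamma_s}=w_\tau$. Taking $\delta=\gamma_s-sg-\eta$ gives
\[
\tr_\tau\gamma_s+\tr_{\gamma_s}\eta\leq d+\tr_\tau\eta+s\tr_\tau g\leq2d+O(s).
\]
So along a sequence $s\to0$ we have $\gamma_s\to\gamma\in\eta+\mathcal A$, with $\eta\leq2d\,\gamma$ and $\gamma\leq2d\,\tau$. For large $C$, the form $\gamma-\eta+C\eta_0\in\mathcal A$ is positive semi-definite. Hence $\gamma$ vanishes on $\f k(\f s)$, and therefore $\gamma\leq2d\,\eta$.
\end{proof}

\begin{proposition}\label{ideal}
There is a $T$- and $J$-invariant ideal $\f f\subset\nil\f s$ such that $D=S/\exp\f f$ is biholomorphic to a homogeneous bounded domain.
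\end{proposition}

\begin{proof}
Consider the $T$- and $J$-invariant ideals $\f h\subset\nil\f s$ with the following property:
\begin{quote}
$\f s/\f h$ admits an SKT metric, and there is a constant $C$ such that $|\Re\lambda(x)|\leq C|w_\eta|_\eta|x|_\eta$ for all SKT metrics $\eta$ on $\f s/\f h$ and all roots $\lambda$ \emph{of $\f s$}.
\end{quote}
By \eqref{est1}, the zero ideal has this property. Let $\f f$ be a maximal such ideal, and define $\f h$ by $\f h/\f f=\f k(\f s/\f f)$. The subspace $\f h$ is $T$- and $J$-invariant. We show that $\f h=\f f$.

Let $\eta\geq0$ be any pluriclosed form on $\f s/\f f$ with kernel $\f h/\f f$, for example $\eta_0$. Apply the property of $\f f$, and \eqref{est2} on $\f s/\f f$, to the metrics of Lemma \ref{lift}. In the limit,
\begin{align*}
|\Re\lambda(x)|&\leq C|w_\tau|_\eta|x|_\eta,\\
|[x,y]|_\eta&\leq C\big(\spr(x)|y|_\eta+\spr(y)|x|_\eta+|w_\tau|_\eta|x|_\eta|y|_\eta\big),
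\end{align*}
with $C$ independent of $\eta$. So $\f h$ is a subalgebra on which all roots are imaginary. Since $(\f s,T)$ is reduced, $\f h\subset\nil\f s$. Then $\spr=0$ on $\f h$, and the second inequality shows that $\f h$ is an ideal. The forms $\eta$ are thus exactly the SKT metrics on $\f s/\f h$, and $w_\tau$ projects to $w_\eta$. By the first inequality $\f h$ has the property, so $\f h=\f f$.

Therefore $D$ carries a left-invariant metric with fundamental form $-(d\alpha)^{1,1}$, where $\alpha$ is left-invariant and hence bounded. We now argue as in \cite{Gro}. If $D$ were not Kobayashi hyperbolic, Brody's lemma would give a non-constant entire curve; the lemma applies because the isometry group is transitive. Let $A(R)$ and $L(R)$ be the area and boundary length of the image of the disc of radius $R$. By Stokes' theorem and Cauchy--Schwarz,
\[
A(R)^2\leq CL(R)^2\leq CRA'(R).
\]
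This is impossible, as $\int^\infty dR/R$ diverges. Finally, every homogeneous hyperbolic manifold is a homogeneous bounded domain, by Nakajima's theorem \cite{Nak}.
\end{proof}

The algebra $\f f$ is nilpotent and SKT. So its center $\f z$ is $J$-invariant \cite[Prop.~3.1]{EFV}, and $[\f f,\f f]\subset\f z$ by \cite{AN}. Put $\f v=\f f/\f z$. Both $\f z$ and $\f v$ are modules over $\f b/\f f$.

\subsection{The weights of the fiber}

\begin{definition}
A \emph{Hodge representation of level $m$} of $(\f s,J)$ is a representation $\rho$ on a Euclidean space $E$, together with a skew endomorphism $\cJ$ whose eigenvalues have modulus at most $m/2$, such that
\[
[\cJ,\Sk\rho(x)]=0,\qquad[\cJ,\Sym\rho(x)]=\Sym\rho(Jx),\qquad x\in\f s.
\]
\end{definition}

On $E=\f z\oplus\f z^*$ define the bilinear form $\la(u,\xi),(u',\xi')\ra=\xi(u')+\xi'(u)$, and set
\[
\rho(x)(u,\xi)=\big([x,u],\,-\xi\circ\ad x+H(x,u,\cdot)\big).
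\]
Identify $\f z^*$ with $\f z$ using $g$. Put $E_\pm=\{(u,\pm u)\}$, and let $\cJ$ be $J$ on $E_+$ and $0$ on $E_-$.

\begin{lemma}\label{center}
$(\rho,\cJ)$ is a $T$-equivariant Hodge representation of level $2$. It preserves $\la\cdot,\cdot\ra$ and $\f z^*$, and it vanishes on $\f f$.
\end{lemma}

\begin{proof}
The identity $\rho([x,y])=[\rho(x),\rho(y)]$ is equivalent to $dH(x,y,u,u')=0$ for $u,u'\in\f z$. Let $P_x=\ad x|_{\f z}$. By \eqref{H} and \eqref{int}, $H(x,u,u')=g(B_xu,u')$ with
\[
B_x=-2\Sk(P_{Jx}J)=-2J\Sym P'_{Jx}-2\Sk P''_x.
\]
In particular $\rho(\f f)=0$. As $B_x$ is skew, $\rho(x)$ preserves $\la\cdot,\cdot\ra$. So $\Sk\rho(x)$ preserves $E_\pm$, and $\Sym\rho(x)$ exchanges them. The blocks $E_+\to E_+$ and $E_+\to E_-$ of $\rho(x)$ are, respectively,
\begin{align*}
\Sk P_x+\tfrac12B_x&=\Sk P'_x-J\Sym P'_{Jx},\\
C_x:=\Sym P_x-\tfrac12B_x&=\Sym P'_x+J\Sym P'_{Jx}+P''_x.
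\end{align*}
The first commutes with $J$, and the second satisfies $C_{Jx}=-C_xJ$. These are the two required identities.
\end{proof}

\begin{lemma}\label{quotient}
For a suitable Hermitian metric $\gamma$, the module $\f v$ with the endomorphism $J/2$ is a Hodge representation of level $1$.
\end{lemma}

\begin{proof}
Assume $\f v\neq0$. For $x,y\in\f f$, the equation $dH(x,Jx,y,Jy)=0$ reads, as in \cite{AN},
\[
2g([x,Jx],[y,Jy])=|[x,y]|^2+|[Jx,y]|^2+|[x,Jy]|^2+|[Jx,Jy]|^2.
\]
For a Hermitian metric $\gamma$ on $\f v$ with orthonormal basis $\{e_a\}$, put $\pi=\frac12\sum e_a\wedge Je_a$ and $w=\frac12\sum[e_a,Je_a]\in\f z$. The identity gives $|w|^2_g\geq c\sum|e_a|_g^4$. So $|w|_g^2$ attains a minimum among the $\gamma$ of fixed volume. At the minimum,
\[
g(w,[x,Jx])=\kappa\,\gamma(x,x)\qquad\text{for some }\kappa>0.
\]

Define $F:\Lambda^2\f v\to E$ by $F(x,y)=([x,y],H(x,y,\cdot))=([x,y],-[Jx,Jy])$. Then $\hat w:=F(\pi)=(w,-w)$ lies in $E_-$, and $\la F(\cdot),\hat w\ra=-2\kappa\sigma$, where $\sigma=\gamma(J\cdot,\cdot)$.

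Call a pair $(P,R)\in\f{gl}(\f v)\times\f{so}(E,\la\cdot,\cdot\ra)$ \emph{compatible} if $F\circ P=R\circ F$, where $P$ acts on $\Lambda^2\f v$ as a derivation. Compatible pairs form a Lie algebra. Integrability of $J$ says that $(J/2,\cJ)$ is compatible. For $a\in\f s$ and $P_a=\ad a|_{\f v}$, the equations $dH(a,x,y,u)=0$, with $x,y\in\f f$ and $u\in\f z$, say that $(P_a,\rho(a))$ is compatible. Bracketing twice with $(J/2,\cJ)$ shows that $(P'_a,\Sk\rho(a))$ and $(P''_a,\Sym\rho(a))$ are separately compatible.

For a compatible pair,
\[
\la R\hat w,R\hat w\ra=-\la R^2\hat w,\hat w\ra=2\kappa\,\sigma(P\cdot P\cdot\pi)=
\begin{cases}
\ \ 4\kappa\|\Sym P\|_\gamma^2&\text{if }P=P',\\
-4\kappa\|\Sk P\|_\gamma^2&\text{if }P=P''.
\end{cases}
\]
For $(P'_a,\Sk\rho(a))$ we have $R\hat w\in E_-$, so the left side is non-positive. For $(P''_a,\Sym\rho(a))$ we have $R\hat w\in E_+$, so it is non-negative. Thus $P'_a$ is skew and $P''_a$ is symmetric. The lemma follows from \eqref{int}.
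\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Take $D$ from Proposition \ref{ideal}. Each fiber of $M\to D$ fibers holomorphically over the vector space $\f v$ with fibers $\f z$, so its bounded holomorphic functions are constant. Such functions separate the points of $D$. This proves (i).

Apply \S\ref{domains} to the image of $B$. In $\f s/\f f$ we obtain vectors $n_i$ and $a_i=Jn_i$. The latter differ from the corresponding elements of $\f a$ by elements of $\f t_0$. So the pairs $(a_i,n_i)$ commute with each other and with $\f t$, and $[a_i,n_i]=n_i$. The abelian algebra spanned by $\f t$ and the $a_i$ complements the commutator in $\f b/\f f$. We take generalized weight spaces with respect to it.

Let $\sum k_i\ep_i$ be a real weight of one of the two Hodge representations above, of level $m$. Lemma \ref{sl2} for $(a_i,n_i)$ shows that $k_i\in\Z$, and that changing the sign of $k_i$ gives another real weight. The same lemma for $(a,n)=(\sum a_i,\sum n_i)$ then gives $\sum|k_i|\leq m$. So the real weights of $\f v$ lie in $\{0,\pm\ep_i\}$, and those of $\f z$ lie in $BC_r$.

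Suppose $0\neq\xi\in\f z^*$ has real weight $-\ep_i-\ep_j$. Then $\la\rho(n)^2\xi,\xi\ra\neq0$ by Lemma \ref{sl2}(iii). This is impossible, since $\f z^*$ is invariant and isotropic. So $\ep_i+\ep_j$ is not a real weight of $\f z$, and (ii) follows.

We check (iii) separately on $\f s/\f f$, $\f v$ and $\f z$. On $\f s/\f f$ it follows from the $T_0$-equivariant isomorphism $J$ of \S\ref{domains}. On $\f v$ all four terms vanish. Finally, by Lemma \ref{sl2}(ii), $\rho(n_i)$ is an isomorphism $E_{-\ep_i-\ep_j}\to E_{\ep_i-\ep_j}$, and it shifts weights by the real character $2\ep_i$. The weights of $E$ are those of $\f z$ together with their negatives, and the weights of $\f z$ are stable under conjugation. This gives (iii) on $\f z$.
\end{proof}

\section{Compact quotients}\label{compact}

\subsection{The isometry group and its lattice}\label{lattice}

Let $X$ be a compact SKT solvmanifold with universal cover $M=G/K$, where $G$ is the identity component of the group of holomorphic isometries. Then $\Gamma=\pi_1(X)\cap G$ has finite index in $\pi_1(X)$ and is a cocompact lattice in $G$. As $M$ is contractible, $K$ is a maximal compact subgroup. So $G$ has no non-trivial compact normal subgroup, and its nilradical $N$ is simply-connected. The algebra $\f g/\f n$ is reductive. Let $L$ be the adjoint group of the sum of its non-compact simple factors, and let $\Sigma$ be the symmetric space of $L$.

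The given solvable group is transitive on $\Sigma$. By taking its Zariski closure, we see that its image in $L$ lies in some $T_LA_LN_L$. Here $L=K_LA_LN_L$ is an Iwasawa decomposition, and $T_L$ is a maximal torus of the centralizer of $A_L$ in $K_L$. Its image in the compact factors lies in a maximal torus. Let $B\subset G$ be the connected solvable group formed from these two groups and the radical of $G$.

Then $B$ is closed and transitive, and $T=B\cap K$ is a torus. By effectiveness, $\f t\cap\nil\f b=0$. Any complement $\f s\supset\nil\f b$ of $\f t$ is an ideal, and it gives $B=T\ltimes S$ with $S$ simply transitive. Theorem \ref{structure} now provides a $G$-equivariant map $M\to D$ and characters $\ep_i$ of $\f b$.

For an irreducible complex representation $W$ of $\f g$, put $\chi_W=\Re\tr_W/\dim W$. This is a real character of $\f g$, and we use the same symbol for the corresponding homomorphism to $\R$. When necessary, $G$ is replaced by its universal cover and $\Gamma$ by its preimage. We need three classical facts.

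\begin{itemize}
\item[(L1)] If no compact factor of a Levi subgroup acts trivially on the radical, as is the case here, then $\Gamma\cap N$ is a lattice in $N$ (\cite[Lemma 3.9]{Mos}; see also \cite{Gen}). Hence $\Gamma$ preserves a lattice in $\f n$.
\item[(L2)] The image of $\Gamma$ in $L$ is discrete \cite[Cor.~8.27 and 5.17]{Rag}.
\item[(L3)] In any representation, the real Zariski closure of $\Gamma$ contains the non-compact simple factors of $G$ (Borel density, \cite{Dan}).
\end{itemize}

By a \emph{constituent} we mean a composition factor. After twisting $W$ by $e^{-\chi_W}$, the Zariski closure of $\Gamma$ becomes reductive with compact center, by (L3). So every $\Gamma$-constituent $W'$ of $W$ satisfies
\begin{equation}\label{det}
\log|{\det}_{W'}|=\dim W'\cdot\chi_W\quad\text{on }\Gamma.
\end{equation}
A real character of $G$ is determined by its restriction to $\Gamma$. We may therefore write $\chi_{W'}=\chi_W$.

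By (L1), $\Aut(\C)$ permutes the $\Gamma$-constituents of $\f n_\C$, preserving multiplicities, and their determinants take values in algebraic units. Summing over the distinct Galois conjugates of one constituent $W$ gives
\begin{equation}\label{galois}
\textstyle\sum_\sigma\chi_{W^\sigma}=0.
\end{equation}

The image $\bar N$ of $N$ in $\Aut(D)$ lies in $[S_0,S_0]$, so it acts freely and properly. Put $Y=\bar N\backslash D$.

\begin{lemma}\label{base}
We have $Y=\R^k\times\Sigma$, with $G$ acting by translations on $\R^k$. The group $\pi_1(X)$ acts properly and cocompactly on $Y$. Every $G$-invariant metric on $M$ makes $M\to Y$ a Riemannian submersion onto a symmetric metric.
\end{lemma}

\begin{proof}
The manifold $Y$ is contractible, and $\f g/\f n$ acts transitively on it. The image of a Levi subgroup in the linear group $\Aut(D)^0$ has finite center, and its maximal compact subgroup fixes a point. Isotropy groups in $\Aut(D)$ are compact. So at that point the isotropy algebra in $\f g/\f n$ is the sum of $\f k_L$, the compact factors, and a subspace of the center. This gives $Y=\R^k\times\Sigma$.

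The $\ep_i$ span the real characters of $\f b$ that vanish on its isotropy algebra in $D$. So their span is the dual of $\R^k\oplus\f a_L$. The dual of $\R^k$ is the part fixed by the Weyl group of $L$. Averaging the $2\ep_i$ over that group shows that this part is spanned by the $\chi_W$, for $W$ a constituent of $\f n_\C$.

Suppose $\gamma\in\Gamma$ has bounded image in $\R^k$. By \eqref{det}, the algebraic integers $\det_W\gamma$ have bounded degree and bounded conjugates, so they take finitely many values. Thus $\Gamma$ has discrete image in $\R^k$. Together with (L2), this shows that $\pi_1(X)$ acts through a discrete group, which is what we mean by a proper action. Cocompactness is clear.

A $G$-invariant metric induces a $K$-invariant inner product on $T_oY$. We may assume that $K_L$ fixes $o$. Since $G=KB$, we have $K_L=\bar KT_L$, where $\bar K$ is the image of $K$. Every $K_L$-orbit in $T_oY$ meets $\R^k\oplus\f a_L$, which $T_L$ fixes. So $K$ and $K_L$ have the same orbits, and the inner product is $K_L$-invariant. This proves the last assertion.
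\end{proof}

\subsection{Long-time behavior of the pluriclosed flow}

By uniqueness and \cite[Cor.~B]{FLS1}, $g(t)$ lifts to a $G$-invariant solution defined for all $t\geq0$.

\begin{lemma}\label{growth}
For $t\geq1$ we have $|w_{g(t)}|_{g(t)}^2\leq C/t$ and $g(t)\leq Ct\,g(0)$. Along the fibers of $M\to D$ we have $g(t)\leq C\sqrt t\,g(0)$.
\end{lemma}

\begin{proof}
Up to diffeomorphisms and a constant rescaling of time, $(g,H)$ solves the generalized Ricci flow \cite{ST13}. The function $\mathcal S=\scal-|H|^2/12$ is constant in space. By the evolution formula of \cite{Str}, $\mathcal S'$ is a positive multiple of the squared norm of the Bismut Ricci tensor, whose trace is $\scal-|H|^2/4$. Moreover $\scal=-Q/4-|\tr\ad|^2\leq0$ by \eqref{Q}. So $\mathcal S'\geq c\,\mathcal S^2$, and hence $-\mathcal S\leq C/t$. The bound on $w$ follows from \eqref{lee}.

By \cite{Vez}, $\partial_tg=\eta_{\beta}$ with $\beta=\psi+c_0\,g(w,\cdot)$. Here $c_0$ is a constant, and $\psi(x)$ is a fixed linear combination of $\tr(J\ad x)$ and $\tr\ad Jx$. Fix a background Hermitian metric. For a $J$-invariant subspace $\f e\subset\f s$ with background orthonormal basis $\{e_a\}$, put $y_{\f e}=\sum g(t)(e_a,e_a)$ and $w_{\f e}=\sum[e_a,Je_a]$. Then
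\begin{equation}\label{ode}
y_{\f e}'=\beta(w_{\f e})\leq\psi(w_{\f e})+Ct^{-1/2}|w_{\f e}|_{g(t)}.
\end{equation}
For $\f e=\f s$ this gives $y'\leq C+C\sqrt{y/t}$, so $y\leq Ct$.

Let $(\f s',T')$ be the reduced pair of Lemma \ref{reduce}, with its ideals $\f z\subset\f f$. Identify both $\f s$ and $\f s'$ with $T_oM$, and take the background metric to be $T'$-invariant. The two brackets differ by $\varphi(x)y-\varphi(y)x$, where $\varphi:T_oM\to\f t'$ vanishes on $\f t'\cdot T_oM$. If $\f e$ is $T'$-invariant, use a basis adapted to its $T'$-fixed part and the orthogonal complement. This shows that $w_{\f e}$ is the same for both brackets.

Hence $w_{\f z}=0$ and $w_{\f f}\in\f z$. Also $\psi(w_{\f f})=0$ by \eqref{koszul}, because the real parts of the roots vanish on $\f f$. By \eqref{ode}, $y_{\f z}$ is constant and $y_{\f f}'\leq Ct^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
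Let $h_t$ be the symmetric metric induced on $Y$ by $g(t)/t$. It is bounded above by Lemma \ref{growth}. By that lemma and \eqref{est1}, the forms $\ep_i$ have bounded $h_t$-norm. They span the dual of the maximal flat $\R^k\oplus\f a_L$, so $h_t$ is also bounded below. The family $h_t$, $t\geq1$, is therefore precompact.

The map $X\to\pi_1(X)\backslash Y$ is a submetry, so it remains to show that the diameters of its fibers tend to zero uniformly. The distance functions $d_t$ of $g(t)/t$ are uniformly Lipschitz with respect to $g(0)$. Hence ``$d_t(x,x')\to0$'' is a closed equivalence relation on $X$, and the convergence is uniform on it. By Lemma \ref{growth}, the image of each fiber of $M\to D$ lies in one class. It suffices to show the same for each $N$-orbit. This follows once we know that $(\Gamma\cap N)N_0$ is dense in $N$, where $N_0=\ker(N\to\bar N)$.

Let $N_1$ be the identity component of the closure of $(\Gamma\cap N)N_0$. It is a rational subgroup normalized by $\Gamma$, so $\Gamma$ acts on $\f n/\f n_1$ with determinant $\pm1$. By \eqref{det}, $\sum\dim W\cdot\chi_W=0$, where $W$ runs over the $\Gamma$-constituents of $(\f n/\f n_1)_\C$. These are constituents of $\bar{\f n}_\C$, so each $\chi_W$ is an average of elements of $\Delta_D$. All elements of $\Delta_D$ are positive on a vector with $\ep_1>\dots>\ep_r>0$. Thus the sum is empty, and $N_1=N$.
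\end{proof}

\subsection{The possible factors}

Let $\f l$ be a simple factor of $\Lie L$, with maximal split subalgebra $\f a_{\f l}\subset\f a_L$. Let $\f m$ be the compact part of the centralizer of $\f a_{\f l}$ in $\f l$. The positive restricted roots of $L$ are real parts of roots of $\f b$. So the restricted root system $\Phi$ of $L$ lies in $BC_r$.

\begin{lemma}\label{typeA}
If $\f l$ is not Hermitian, there is a set of indices $I$ such that the restricted roots of $\f l$ are the $\ep_i-\ep_j$ with $i\neq j$ in $I$. The restricted roots of the other factors involve no index in $I$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of real weights of $\f b$ on the image $\bar{\f g}$ of $\f g$ in $\Lie\Aut(D)$. It is invariant under the Weyl group of $L$, and
\[
\Delta_D\subset\Delta\subset\Delta_D\cup\Phi\cup\{0\}\subset BC_r.
\]
For $\alpha\in\Phi$ with coroot $\alpha^\vee$, put $p_j=2\ep_j(\alpha^\vee)$. Then $2\ep_j-p_j\alpha\in BC_r$. So $p_j=0$ if $\alpha$ does not involve $j$. If $\alpha=\ep_i\pm\ep_j$, then $p_i\leq2$ and $\pm p_j\leq2$, and $\alpha(\alpha^\vee)=2$ forces equality in both. Thus the Weyl reflections of $L$ are the standard reflections of $BC_r$.

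Suppose a factor has a root $\alpha$ of the form $\ep_i$, $2\ep_i$ or $\ep_i+\ep_j$. The reflection in $\alpha$ sends $2\ep_i$ to some $-2\ep_j\in\Delta\setminus\Delta_D$. So $2\ep_j\in\Phi$. It belongs to the same factor, since it does not vanish on $\alpha^\vee$. That factor has restricted root system of type $C$ or $BC$, with longest roots of multiplicity one. This characterizes the Hermitian algebras \cite[App.~C]{Kna}.

Hence $\f l$ has only roots $\ep_i-\ep_j$, which gives the first claim. A root of another factor is orthogonal to these. If it involved $I$, it would be $\pm(\ep_i+\ep_j)$ with $I=\{i,j\}$. Then $2\ep_j$ would be a root of that factor, contradicting orthogonality.
\end{proof}

Assume from now on that $\f l$ is not Hermitian, and relabel so that $1,2\in I$. By \cite[App.~C]{Kna}, $\f l$ is one of
\[
\f{sl}_q(\R),\quad\f{sl}_q(\C),\quad\f{sl}_q(\mathbb H),\quad\f{so}(p,1),\quad\f e_{6(-26)}.
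\]
Each of these is the traceless structure algebra of a simple Euclidean Jordan algebra $\mathcal V$ of rank $|I|$ \cite{FK}. The restricted weights of $\mathcal V$ are the restrictions of the $\ep_i+\ep_j$, $i,j\in I$. The weight space $\mathcal V_{12}$ is isomorphic, as an $\f m$-module, to the root space $\f l_{\ep_1-\ep_2}$. It is absolutely irreducible unless $\f l\cong\f{sl}_q(\C)$.

Choose $Z\in\f b$ with $\ep_i(Z)=\frac12$ for $i\in I$ and $\ep_i(Z)=0$ otherwise. For a constituent $W$ of $\f n_\C$, put $c(W)=\chi_W(Z)$. All of $\Phi$ vanishes on $Z$. So every real weight of a $G$-constituent $W$ takes the value $c(W)$ on $Z$. In particular $c(W)\in\{0,\pm\frac12,\pm1\}$.

\begin{lemma}\label{unique}
Counted with multiplicity, $\f n_\C$ has exactly one $G$-constituent $V$ with $c(V)=1$. It is the $\f l$-module $\mathcal V_\C$ twisted by a real character. It remains irreducible under $\Gamma$.
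\end{lemma}

\begin{proof}
Since $2\ep_1\notin\Phi$, it is a real weight of a constituent $V$ of $\f n_\C$. It is an extreme weight of multiplicity one. So it is real, and it is trivial on $\f m$ and on the other simple factors. This identifies $V$. Irreducibility under $\Gamma$ follows from (L3).

A constituent with $c=1$ has only real weights $\ep_i+\ep_j$ with $i,j\in I$. It suffices to show that $V$ exhausts them. For $i=j$ this is clear. For $i\neq j$, order the pair so that $\ep_j-\ep_i\notin\Delta_D$. Then $\ep_j-\ep_i$ has multiplicity at most $\dim\mathcal V_{12}$ in $\bar{\f g}$. By Weyl invariance, so does $\ep_i-\ep_j$. By \S\ref{domains} and Theorem \ref{structure}(ii), $\ep_i+\ep_j$ has multiplicity at most $\dim\mathcal V_{12}$ in $\f b$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{B}]
Suppose that $\f l$ is not Hermitian, not $\f{sl}_q(\C)$, and not $\f{so}(7,1)$. Then $\f l_\C$ is simple and is not of type $D_4$.

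Write $\f g/\f n=\f l\oplus\f l'$. The sum of the $G$-constituents of $\f n_\C$ has the form $\bigoplus_UP_U\otimes U$, where $U$ runs over the irreducible $\f l'$-modules and each $P_U$ is an $\f l$-module.

By \eqref{galois}, some Galois conjugate $W=V^\sigma$ has $c(W)<0$. By (L3), $W=P\otimes U'$, where $P$ is an irreducible summand of some $P_U$ and $U'$ is a $\Gamma$-constituent of $U$.

\smallskip\noindent\emph{Step 1: $c(W)=-1$.}
The Lie algebra of the Zariski closure of $\Gamma$ in $\mathrm{GL}(V)$ has derived algebra $\f l_\C$, acting as on $\mathcal V_\C$. Up to isomorphism, the same holds for the Galois conjugate $W$. If $P$ is non-trivial, then by (L3) the image of $\f l_\C$ in $\f{gl}(W)$ is an ideal of this simple derived algebra, and so equals it. Thus $P$ is either trivial or a twist of $\mathcal V_\C$ by an automorphism of $\f l_\C$. Since $D_4$ is excluded, $P$ is trivial, $\mathcal V_\C$ or $\mathcal V_\C^*$.

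If $c(W)=-\frac12$, every restricted weight of $P$ would be some $-\ep_i|_{\f a_{\f l}}$ with $i\in I$. But $P$ has the weight $0$ or $\pm2\ep_1|_{\f a_{\f l}}$, which has a different length. So $c(W)=-1$, and all real weights of $P\otimes U$ have the form $-\ep_i-\ep_j$ with $i,j\in I$.

It follows that $P\cong\mathcal V_\C^*$, or else $P$ is trivial and $|I|=2$. In both cases the weight space $P_{-\ep_1-\ep_2}$ is a nonzero irreducible $\f m$-module.

\smallskip\noindent\emph{Step 2: $P_U=P$.}
Let $P_1$ be any irreducible summand of $P_U$. Then $W_1=P_1\otimes U'$ is a $\Gamma$-constituent of $\f n_\C$. Both $P$ and $P_1$ have trivial determinant. So \eqref{det} gives
\[
c\big(W_1^{\sigma^{-1}}\big)=c\big(W^{\sigma^{-1}}\big)=c(V)=1.
\]
By Lemma \ref{unique} there is only one such constituent. So $P_U$ has only one summand.

\smallskip\noindent\emph{Step 3: the contradiction.}
Put $\alpha=\ep_1-\ep_2$, and apply Theorem \ref{structure}(iii) to the indices $1,2$. By Lemma \ref{unique}, $m_{\ep_1+\ep_2}$ is the character of $\mathcal V_{12}$. It cancels the contribution of $\f b/\f n$, which contains exactly one of the root spaces $\f l_{\pm\alpha}$. What remains is
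\[
m_{-\ep_1-\ep_2}(\f n)=m_\alpha(\f n)+m_{-\alpha}(\f n).
\]

Adding a restricted root of $\f l'$ to $\pm\ep_1\pm\ep_2$ gives a form outside $BC_r$. So for each irreducible $\f l'$-module that contributes to this identity, all weights have the same real part. Let $U_0$ be the twist of $U$ by a real character that has imaginary weights. The image of $\f b$ contains a Cartan subalgebra of $\f l\oplus\f l'$, and irreducible characters of $\f l'$ are linearly independent. Comparing the coefficients of the character of $U_0$, and using Step 2, we get
\[
P_{-\ep_1-\ep_2}\cong(P_{U_0})_\alpha\oplus(P_{U_0})_{-\alpha}
\]
as $\f m$-modules. The two summands have equal dimension, by Weyl invariance. The left side is nonzero and irreducible by Step 1. This is a contradiction.
\end{proof}

\section{Matrix and octonionic Inoue manifolds}\label{examples}

Every Hermitian symmetric space of non-compact type has compact quotients \cite{Bor}. Their K\"ahler--Einstein metrics evolve by scaling, which realizes case (i) of Theorem \ref{B}. We treat (ii) and (iii) together. In the octonionic case, the rational structure below is a twisted composition in the sense of Springer \cite[\S36]{KMRT}.

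Let $\mathcal O$ be either $M_n(\Q)$, with transposition $\dagger$ and the trace, or the standard definite rational octonions, with conjugation $\dagger$ and $\tr$ the real part. Put $d=\dim\mathcal O$. The trilinear form
\[
\theta(x,y,z)=\tr((xy)z)
\]
is invariant under the action of the symmetric group $S_3$ on $\mathcal O^3$ generated by the cyclic shift and by $\iota(x,y,z)=(x^\dagger,z^\dagger,y^\dagger)$.

Let $F\subset\C$ be the splitting field of $x^3-2$. Identify its Galois group with $S_3$ so that complex conjugation corresponds to $\iota$. Then
\[
\mathcal W=(F\otimes\mathcal O^3)^{S_3}
\]
is a $\Q$-form of $\mathcal O_\C^3$, whose Galois action permutes the three summands transitively. The group $\mathbf G\subset\mathrm{GL}(\mathcal O_\C)^3$ of triples preserving $\theta$ is defined over $\Q$ for this form.

Write $x^*=\bar x^\dagger$. Projection to the first two summands identifies
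\[
\mathcal W_\R=\mathcal V\oplus E,\qquad\mathcal V=\{x\in\mathcal O_\C:x=x^*\},\qquad E=\mathcal O_\C.
\]
Here $\theta$ becomes $(\ell_xy,y)$, where $(y,y')=\tr(y\,y'^*)$ is a positive Hermitian product and $\ell_x$ is left multiplication. The map $\ell_x$ is Hermitian for $x\in\mathcal V$. So $\mathbf G(\R)$ consists of the pairs in $\mathrm{GL}(\mathcal V)\times\mathrm{GL}_\C(E)$ that preserve $(\ell_xy,y)$. It preserves the cone
\[
\Omega=\{x\in\mathcal V:\ell_x>0\},
\]
and the stabilizer of $1$ is compact.

For $a\in\mathcal V$, the alternative law gives $\ell_{ax+xa}=\ell_a\ell_x+\ell_x\ell_a$. So the map $(x,y)\mapsto(ax+xa,-ay)$ lies in $\Lie\mathbf G(\R)$, and $\mathbf G(\R)$ is transitive on $\Omega$. For matrices, $\Omega$ is the cone of positive Hermitian matrices. For octonions, $x=s+iv$ with $s\in\R$ and $v$ an imaginary real octonion, and $\Omega=\{s>|v|\}$. As symmetric spaces, these cones are
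\[
\R\times\mathrm{SL}_n(\C)/\mathrm{SU}(n)\qquad\text{and}\qquad\R\times\R H^7.
\]

\begin{lemma}
Arithmetic subgroups of $\mathbf G(\R)$ are cocompact.
\end{lemma}

\begin{proof}
By the compactness criterion \cite[Thm.~4.12]{PR}, it suffices to show that every $\Q$-rational cocharacter of $\mathbf G$ is trivial. By Galois invariance, such a cocharacter has the same weights on all three summands. Let $s_-\leq s_+$ be its extreme weights.

The map $x\mapsto(\ell_x\cdot,\cdot)$ embeds $\mathcal V$ equivariantly into the Hermitian forms on $E$, and its image contains a definite form. So the extreme weights on $\mathcal V$ are $-2s_+$ and $-2s_-$. Thus $s_-=-2s_+$ and $s_+=-2s_-$, which gives $s_\pm=0$.
\end{proof}

Let $\Lambda\subset\mathcal W$ be a lattice, and let $\Gamma_0$ be a torsion-free arithmetic subgroup preserving it. Put $D=\mathcal V+i\Omega$. The group $\mathbf G(\R)\ltimes\mathcal W_\R$ acts transitively and properly on $D\times E$ by complex affine maps. Hence
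\[
X=(\Gamma_0\ltimes\Lambda)\backslash(D\times E)
\]
is a compact complex manifold of dimension $2d$. It is a bundle over $\Gamma_0\backslash\Omega$ with fiber the torus $\mathcal W_\R/\Lambda$. For $\mathcal O=\Q$ it is an Inoue surface.

In coordinates $(\zeta,u)\in D\times E$, set
\[
\phi=\log\det\ell_{\Im\zeta},\qquad\omega_D=-2i\partial\bar\partial\phi,\qquad\omega_E=i\sum_{a,b}(\ell_{\Im\zeta})_{ba}\,du_a\wedge d\bar u_b.
\]
Both forms are invariant under $\mathbf G(\R)\ltimes\mathcal W_\R$. We have $\det\ell_x=(\det x)^n$ in the matrix case and $\det\ell_x=(s^2-|v|^2)^4$ in the octonionic case. So $e^{-2\phi}$ is a constant multiple of the Bergman kernel of $D$ on the diagonal \cite{FK}. Thus $\omega_D$ is the Bergman metric, and its determinant is a constant multiple of $e^{-2\phi}$.

\begin{proposition}
$(X,\omega_D+\omega_E)$ is a compact SKT solvmanifold, and its pluriclosed flow is
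\[
\omega(t)=(1+\tfrac32t)\,\omega_D+\omega_E.
\]
As $t\to\infty$, $(X,g(t)/t)$ converges to the locally symmetric manifold $\Gamma_0\backslash\Omega$.
\end{proposition}

\begin{proof}
The coefficients of $\omega_E$ are linear in $\Im\zeta$, hence pluriharmonic. So $\omega=c\,\omega_D+\omega_E$ is SKT for every $c>0$. A maximal connected split solvable subgroup of $\mathbf G(\R)$ is simply transitive on $\Omega$. Its semidirect product with $\mathcal W_\R$ is simply transitive on $D\times E$.

The form $\omega^{2d-1}$ is a combination of $\omega_D^{d-1}\wedge\omega_E^d$ and $\omega_D^d\wedge\omega_E^{d-1}$. So $d\omega^{2d-1}=d\phi\wedge\omega^{2d-1}$. For a metric with Lee form $d\phi$, the Bismut--Ricci form is the Chern--Ricci form plus $2i\partial\bar\partial\phi$. Since $\det g$ is a constant multiple of $e^{-\phi}$,
\[
\rho^B=i\partial\bar\partial\phi+2i\partial\bar\partial\phi=-\tfrac32\omega_D.
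\]
This gives the flow.

The map $X\to\Gamma_0\backslash\Omega$ is a Riemannian submersion. The metrics induced on the base by $g(t)/t$ converge to a locally symmetric one. A Galois-stable subspace of $\mathcal O_\C^3$ containing two of the summands contains the third, so $E$ has dense image in $\mathcal W_\R/\Lambda$. As $g(t)/t$ is bounded and tends to zero along $E$, the fibers collapse as in the proof of Theorem \ref{A}.
\end{proof}

The symmetric space $Y$ is determined by the local geometry of any limit. So $Y=\Omega$ in these examples, and the proof of Theorem \ref{B} is complete.

\appendix
\section{A linear algebra lemma}\label{app}

The following is a homogeneous case of Schmid's $\mathrm{SL}_2$-orbit theorem \cite{Sch}. Level one goes back to Piatetski-Shapiro \cite{PS}. We give a direct proof.

\begin{lemma}\label{sl2}
Let $(\rho,\cJ)$ be a Hodge representation of level $m$ on $E$. Suppose that $N=\rho(x)$ and $A=\rho(Jx)$ satisfy $[A,N]=N$. Let $E_s$ be the sum of the generalized eigenspaces of $A$ with real part $s$.
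\begin{itemize}
\item[(i)] $E_s=0$ unless $2s\in\Z$ and $|2s|\leq m$.
\item[(ii)] $N^p:E_{-p/2}\to E_{p/2}$ is an isomorphism for every integer $p\geq0$.
\item[(iii)] For the representation of Lemma \ref{center}, $\la N^2u,u\ra\neq0$ whenever $0\neq u\in E_{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
On $E_\C$ write
\[
N=X+X^*+iY,\qquad A=i(X-X^*)+R.
\]
Here $[\cJ,X]=iX$, the map $Y$ is Hermitian, $R$ is skew-Hermitian, and $Y,R$ commute with $\cJ$. Put $P=Y+R$. Splitting $[A,N]=N$ into eigenspaces of $\ad\cJ$ gives
\[
[P,X]=X,\qquad2[X,X^*]=Y-[R,Y].
\]
We use the Hilbert--Schmidt product. The first equation gives $([P^*,X],X)=\|X\|^2$. Since $[P,P^*]=2[R,Y]$ and $[R,Y]\perp Y$,
\begin{align*}
\|[P^*,X]-X\|^2&=\|[P^*,X]\|^2-\|[P,X]\|^2\\
&=\big([P,P^*],[X,X^*]\big)=-\|[R,Y]\|^2.
\end{align*}
So both sides vanish. Hence $[Y,X]=X$ and $2[X,X^*]=Y$, and $R$ commutes with $X$, $X^*$ and $Y$.

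Thus $N$, $N^t$ and $A_0=i(X-X^*)$ span a representation of $\f{sl}_2(\R)$, with $[A_0,N]=N$. The spaces $E_s$ are the eigenspaces of $A_0$. This proves (ii) and the integrality in (i). The map $\cJ-iY$ commutes with $\f{sl}_2$. So an irreducible summand of dimension $p+1$ produces eigenvalues of $\cJ$ that differ by $ip$. Therefore $p\leq m$.

For (iii), $E_{-1}$ lies in the isotypic component $\f{sl}_2(\R)\otimes E'$ of the adjoint representation. On it, $\la\cdot,\cdot\ra$ is the Killing form tensored with a symmetric form on $E'$. The eigenspace $Y=1$ lies in the eigenspace $\cJ=i$, hence in $(E_+)_\C$, where the Hermitian extension of $\la\cdot,\cdot\ra$ is positive. So the form on $E'$ is definite, and (iii) follows.
\end{proof}

\end{document}
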